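# Points and solids suffice to characterise the twisted triality hexagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petit and Van de Voorde characterised the natural embedding of the twisted triality hexagon $\mathsf T(q^3,q)$ in $\mathrm{PG}(7,q^3)$ by its size and its intersection numbers with points, planes, solids and 4-spaces. For spanning line sets we show that the condition on planes can be deleted for every $q$, and the condition on 4-spaces for every $q\ge4$. For all $q$, their bound $(q+1)^2$ for 4-spaces can be relaxed to a cubic one. The ambient dimension may be any $d\ge7$.

## 1. Introduction

Let $q$ be a prime power and $\mathcal L$ a set of lines of $\mathrm{PG}(d,q^3)$. Consider the following conditions.

- **(Pt)** Every point lies on $0$ or $q+1$ elements of $\mathcal L$.
- **(Pl)** Every plane contains $0$, $1$ or $q+1$ elements of $\mathcal L$.
- **(Sd)** Every solid contains $0$, $1$, $q+1$ or $2q+1$ elements of $\mathcal L$.
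- **(4d′)** Every 4-space contains at most $(q+1)^2$ elements of $\mathcal L$.
- **(To)** $|\mathcal L|\le q^9+q^8+q^5+q^4+q+1$.

### Previous results

The best known result is due to Petit and Van de Voorde [2, Theorems 2 and 3]: for $d=7$, these five conditions characterise the line set of the naturally embedded $\mathsf T(q^3,q)$. They use (4d′) to exclude pentagons, by showing that the span of a pentagon contains at least $q^2+3q+1$ elements of $\mathcal L$.

Analogous theorems for the split Cayley hexagon are due to Thas and Van Maldeghem [4], who assume a bound for 5-spaces, and to Ihringer [1], who assumes a bound for 4-spaces or for 5-spaces. On computer evidence, Ihringer suggested that in his setting the bound could be replaced by a condition on the dimension of the span. We prove the twisted triality counterpart of this suggestion for $q\geq 4$.

### New results

**Theorem 1.** *Let $q\ge4$ and $d\ge7$, and let $\mathcal L$ be a set of lines spanning $\mathrm{PG}(d,q^3)$. Then $\mathcal L$ satisfies (Pt), (Sd) and (To) if and only if $d=7$ and $\mathcal L$ is the line set of a naturally embedded $\mathsf T(q^3,q)$.*

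Put
$$n_0(q)=\frac{q^4+4q^3+3q^2+3q-1}{3q-1}.$$
Then $n_0(2)=13$, $n_0(3)=28$, and $n_0(q)>\max\{3q^2,\,q^3/3\}$ for all $q$.

**Theorem 2.** *Let $q$ be any prime power, let $d\geq 7$, and let $\mathcal L$ be a set of lines spanning $\mathrm{PG}(d,q^3)$ that satisfies (Pt), (Sd) and (To). If every 4-space contains fewer than $n_0(q)$ elements of $\mathcal L$, then $d=7$ and $\mathcal L$ is the line set of a naturally embedded $\mathsf T(q^3,q)$.*

The requirement that $\mathcal L$ spans the space is the usual convention for embeddings. It is not written in the statement of [2, Theorem 3], but it follows from the conclusion of that theorem. It is also used in its proof, which ends by applying the case $d=7$ of Theorem A below.

We do not treat sets lying in a 6-space, and we do not decide whether the bound in Theorem 2 can be deleted for $q=2,3$.

Apart from the "if" part of Theorem 1, which comes from [2, Theorem 2], we use only one external result. An embedding is *flat* if the lines through each point are coplanar. It is *full* if all projective points on its lines belong to the geometry.

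**Theorem A** (Thas and Van Maldeghem [3, Main Result (ii)]). *Let a thick generalised hexagon of order $(s,t)$ be flatly and fully embedded in $\mathrm{PG}(d,s)$, spanning that space. Then $d\le7$. If $d=7$, then the hexagon is $\mathsf T(s,\sqrt[3]s)$ and the embedding is natural.*

Section 3 shows that a pentagon forces $n_0(q)$ lines into a 4-space. Section 4 shows that every hyperplane contains $O(q^5)$ lines. Section 5 deduces that every 4-space contains $O(q^{5/2})$ lines, which rules out pentagons when $q\ge4$.

## 2. Preliminaries

Throughout, $s=q^3$, $d\ge7$, and $\mathcal L$ spans $\mathrm{PG}(d,s)$ and satisfies (Pt), (Sd) and (To). The bound in (To) equals
$$\theta=(q+1)(1+sq+s^2q^2).$$

From now on, *line* means an element of $\mathcal L$, and an arbitrary line of the space is a *projective line*. A *vertex* is a point on a line. Two distinct vertices on a common line are *neighbours*. A *path* is an ordered triple $(x,y,z)$ in which $x,z$ are neighbours of $y$ and $xy\ne yz$. A *$k$-gon* is a cycle of length $2k$ in the incidence graph of vertices and lines.

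The flatness argument in the next lemma is that of [4] and [2, Section 4], except that we do not assume (Pl).

**Lemma 3.**

(a) *The lines through a vertex $x$ span a plane $\pi_x$, which contains no other line. Every plane containing two lines is of this form. In particular, (Pl) holds.*

(b) *If $x\neq y$ and $\pi_x,\pi_y$ lie in a solid, then $x,y$ are neighbours, $\pi_x\cap\pi_y=xy$, and the lines of that solid are the $2q+1$ lines through $x$ or $y$. A solid contains at most two of the planes $\pi_x$.*

(c) *There are no triangles or quadrangles.*

(d) *If $(x,y,z)$ is a path, then $\langle\pi_x,\pi_y,\pi_z\rangle$ is a 4-space, and every line through $z$ other than $yz$ is disjoint from $\pi_x$.*

(e) *If $K,M$ are skew lines, then the solid $\langle K,M\rangle$ contains exactly $q$ or $2q$ lines skew to $K$.*

*Proof.* (a) A plane lies in more than $s^4>\theta$ solids, and a line outside the plane lies in at most one of them. So one of these solids contains no additional line. By (Sd), every plane therefore contains $0$, $1$, $q+1$ or $2q+1$ lines.

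Three concurrent non-coplanar lines would now span a solid with at least $3q>2q+1$ lines. Hence $\pi_x$ is a plane. A further line in $\pi_x$ would meet the lines through $x$ in $q+1$ vertices $y$, each with $\pi_y=\pi_x$. This would give at least $1+q(q+1)>2q+1$ lines in $\pi_x$, which is impossible. Finally, two coplanar lines meet in a vertex $x$ and span $\pi_x$.

(b) By (Sd), the pencils at $x$ and $y$ share a line and account for all lines of the solid. A third vertex lies on at most two of these lines, whereas $q+1\ge3$.

(c) A triangle contradicts (a). A quadrangle lies in a solid and contradicts (b).

(d) By (b), $\pi_z$ meets the solid $\langle\pi_x,\pi_y\rangle$ exactly in $yz$, and $z\notin\pi_x$.

(e) The solid contains $q$ or $2q$ lines other than $K$. By (a), the number of these that meet $K$ is a multiple of $q$. At least one, namely $M$, is skew to $K$. ∎

By (b), the planes of two distinct non-neighbouring vertices share at most one point.

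The next lemma is a standard Moore-type bound. For $j\geq1$ put
$$\mu_j(c)=1+jc+j^2c(c-1).$$
This function is convex, and it is increasing for $c\ge1/2$.

**Lemma 4.** *Let $B$ be a non-empty set of lines, and let $Y$ be a set of vertices each lying on exactly $j+1$ members of $B$. If the members of $B$ contain on average $c$ points of $Y$, then $|B|\ge\mu_j(c)$.*

*Proof.* Put $c_M=|M\cap Y|$. Count the ordered pairs in $B\times B$ that are equal, or distinct and meet in $Y$, or are joined by a third member of $B$ meeting them in two distinct points of $Y$. By Lemma 3(c), no pair is counted twice. Thus
$$|B|^2\ge\sum_{M\in B}\bigl(1+jc_M+j^2c_M(c_M-1)\bigr)\ge|B|\,\mu_j(c).\qquad∎$$

For a subspace $S$, let $h(S)$ be the number of lines in $S$. A vertex $x$ is *ideal in $S$* if $\pi_x\subseteq S$. Any other vertex lies on at most one line of $S$. For a line $L\subseteq S$, let $i_S(L)$ be the number of its vertices that are ideal in $S$. If $h(S)>0$, let $\iota(S)$ be the mean of $i_S(L)$ over the lines of $S$.

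Lemma 4 gives
$$h(S)\ge\mu_q(\iota(S)).\tag{1}$$
Each non-ideal vertex on a line of $S$ lies on $q$ lines that meet $S$ only in that vertex. Hence
$$\#\{\text{lines meeting $S$ in exactly one point}\}\ge q\,h(S)\,\bigl(s+1-\iota(S)\bigr).\tag{2}$$

## 3. A pentagon forces many lines

Step 1 below uses the family of solids from Ihringer's pentagon count [1]. Over $\mathbb F_q$, the $q+1$ lines through $x$ cover $\pi_x$, and he uses this to show that the solids share no unexpected lines. That argument is unavailable over $\mathbb F_{q^3}$. Step 2 shows that any such overlap forces further lines.

**Proposition 5.** *A pentagon spans a 4-space containing at least $n_0(q)$ lines.*

*Proof.* Let $x_1,\dots,x_5$ be the vertices in cyclic order. Put $\pi_i=\pi_{x_i}=\langle x_{i-1},x_i,x_{i+1}\rangle$. The pentagon spans the 4-space $U=\langle\pi_1,\pi_2,\pi_3\rangle$. Put $n=h(U)$.

The projective line $\ell=x_1x_3\subset\pi_2$ is not in $\mathcal L$. It lies in the solid $\Sigma=\langle\pi_4,\pi_5\rangle$. By Lemma 3(b) and (d), exactly two of the $2q+1$ lines of $\Sigma$ meet $\ell$, namely $x_1x_5$ and $x_3x_4$.

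Let $\lambda$ be the number of lines of $U$ that meet $\ell$ but contain none of $x_1,x_2,x_3$. Let $\lambda'$ be the number of lines of $U$ disjoint from $\ell$. Then
$$n=3q+1+\lambda+\lambda'.$$

*Step 1.* Consider the solids $\langle K,R\rangle$, where $K\ne x_1x_2$ is a line through $x_1$ and $R\ne x_2x_3$ is a line through $x_3$. Each contains $\ell$. None contains $x_2$, since it would then contain $\pi_1,\pi_2,\pi_3$. So $K$ and $R$ are its only lines through any of $x_1,x_2,x_3$, and the $q^2$ solids are distinct.

Each of these solids contains at least $q-1$ further lines. One of them, namely $\Sigma$, contains $2q-1$ further lines.

A line disjoint from $\ell$ lies in at most one of the solids. Two solids with the same $K$ meet in the plane $\langle K,\ell\rangle$, whose only line is $K$. Indeed, otherwise this plane would be some $\pi_v\ne\pi_2$ meeting $\pi_2$ in $\ell\notin\mathcal L$, contrary to Lemma 3(b). So each line counted by $\lambda$ lies in at most $q$ of the solids.

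Therefore $q\lambda+\lambda'\ge q^2(q-1)+q$, which gives
$$n\ge q^3-q^2+4q+1-(q-1)\lambda.\tag{3}$$

*Step 2.* Let $\mathcal T$ consist of the $2(q-1)$ lines through $x_4$ or $x_5$ that are not sides of the pentagon. For $T\in\mathcal T$ we have $\langle T,\ell\rangle=\Sigma$.

For $w\in\ell$, let $\mathcal M_w$ be the set of lines of $U$ through $w$ that are not in $\Sigma$. If $M\in\mathcal M_w$, then $\langle T,M\rangle$ is a solid different from $\Sigma$, so it meets $\ell$ only in $w$. Let $f_T(w)$ be the number of lines skew to $T$ that lie in one of the solids $\langle T,M\rangle$ with $M\in\mathcal M_w$. A line skew to $T$ lies in only one solid through $T$, so
$$n\ge2q+1+\sum_{w\in\ell}f_T(w).\tag{4}$$

By Lemma 3(e), $f_T(w)\ge q$ whenever $\mathcal M_w\ne\emptyset$. If $w$ is a vertex with $T\cap\pi_w=\emptyset$, then distinct members of $\mathcal M_w$ give distinct solids, and $f_T(w)\ge q|\mathcal M_w|$.

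We have $|\mathcal M_{x_1}|=|\mathcal M_{x_3}|=q$, and $T$ is disjoint from $\pi_1$ or from $\pi_3$ by Lemma 3(d). Hence
$$f_T(x_1)+f_T(x_3)\ge q^2+q.$$
The $q-1$ lines through $x_2$ that are not sides meet $\ell$ in $q-1$ further points. So (4) gives $n\ge2q^2+2q+1$, which proves the proposition for $q=2$.

Now let $q\ge3$ and $w\in\ell\setminus\{x_1,x_3\}$. Then $|\mathcal M_w|\in\{0,1,q+1\}$. Suppose that $|\mathcal M_w|=q+1$. Since $w$ is not a neighbour of $x_4$ or $x_5$, the plane $\pi_w$ meets each of $\pi_4,\pi_5$ in at most one point.

If $\pi_w$ contains neither $x_4$ nor $x_5$, it therefore meets at most $2\le q-1$ members of $\mathcal T$. If it contains one of them, that point is its only point in $\pi_4\cup\pi_5$, and it meets exactly $q-1$ members of $\mathcal T$. So $f_T(w)\ge q(q+1)$ for at least half of the lines $T$. For the others, $f_T(w)\ge2q$, because $f_T(w)$ is a multiple of $q$ and is at least $q+1$. The mean of $f_T(w)$ over $\mathcal T$ is thus at least $q+q(q+1)/2$.

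It follows that whenever $\mathcal M_w\ne\emptyset$, this mean is at least
$$q+(|\mathcal M_w|-1)\frac{q+1}2.$$
Since $q\ge(q+1)/2$, each of the $q-1$ lines through $x_2$ can be credited with $q$, and each line counted by $\lambda$ with $(q+1)/2$. Averaging (4) over $\mathcal T$ gives
$$n\ge2q^2+2q+1+\frac{q+1}2\lambda.\tag{5}$$
Adding $q+1$ times (3) to $2(q-1)$ times (5) eliminates $\lambda$ and gives $n\ge n_0(q)$. ∎

## 4. Hyperplanes contain few lines

In this section and the next, $q\ge4$, so $s\ge64$. Put
$$\Theta=q^2(q+1)s^2,\qquad h_0=\tfrac65\,q(q+1)s=\tfrac65\,q^4(q+1).$$
Since $sq\ge256$, we have
$$\theta\le1.004\,\Theta<\tfrac43q^3s^2.\tag{6}$$

We first bound the number of pentagons. A *labelled pentagon* is a tuple $(x_1,\dots,x_5)$ listing the vertices of a pentagon in cyclic order.

**Lemma 6.** *For any set $Y$ of vertices, the number $\Pi$ of labelled pentagons with all vertices in $Y$ is at most $2.3\,\Theta|Y|$.*

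*Proof.* Let $x$ be ideal in a 4-space $U$, and let $k(x,U)$ be the number of its neighbours that are ideal in $U$. Put
$$g(x,U)=\min\{k(x,U)-1,\;q^2\}.$$

A path $(x_1,x_2,x_3)$ determines the 4-space $U=\langle\pi_{x_1},\pi_{x_2},\pi_{x_3}\rangle$, which is the span of every pentagon extending it. There are at most $g(x_1,U)$ such extensions. Indeed, by Lemma 3(c), an extension is determined by $x_5$, which is an ideal neighbour of $x_1$ other than $x_2$. It is also determined by the pair of lines $x_1x_5,\ x_3x_4$, for which there are $q^2$ choices.

The values of $g(x_2,U)/g(x_1,U)$ on the five cyclic shifts of a labelled pentagon have product $1$, so their mean is at least $1$. Therefore
$$\Pi\le\sum_{(x_1,\dots,x_5)}\frac{g(x_2,U)}{g(x_1,U)}\le\sum_{y\in Y}G(y),\tag{7}$$
where $G(y)$ is the sum of $g(y,\langle\pi_x,\pi_y,\pi_z\rangle)$ over all paths $(x,y,z)$ with middle vertex $y$.

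Fix $y$. Choose $\varphi$ uniformly at random among the linear forms on the underlying vector space that vanish on $\pi_y$, including the zero form. Let $k$ be the number of neighbours $x$ of $y$ for which $\varphi$ vanishes on $\pi_x$.

There are $(q+1)s$ such events, each of probability $1/s$. They are pairwise independent, because the solids $\langle\pi_x,\pi_y\rangle$ are distinct by Lemma 3(b). With $a=q+1$, we get $\mathbb E k=a$ and $\operatorname{Var}k\le a$.

For each path $(x,y,z)$, the form $\varphi$ vanishes on its 4-space $U$ with probability $s^{-2}$. In that event, $g(y,U)\le\min\{k-1,q^2\}$. The $k$ neighbours are distributed over $q+1$ lines, so $\varphi$ vanishes on the 4-spaces of at most $qk^2/a$ of these paths. Thus
$$s^{-2}G(y)\le\frac qa\,\mathbb E\bigl[k^2\min\{k-1,q^2\}\bigr].$$

For every $k\ge0$,
$$\begin{aligned}k^2\min\{k-1,q^2\}&\le k^2(k-1)-(k-a)^2(k-q^2-1)\\&=a^2q+(3a^2-2a)(k-a)+(2a+q^2)(k-a)^2.\end{aligned}$$
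The inequality is immediate for $k\le q^2+1$. For larger $k$ it follows from $(k-a)^2\le k^2$. Taking expectations gives
$$G(y)\le qs^2(aq+2a+q^2)=\Bigl(2+\frac{q+2}{q(q+1)}\Bigr)\Theta\le2.3\,\Theta.$$
Now apply (7). ∎

**Proposition 7.** *Every proper subspace contains at most $h_0$ lines.*

*Proof.* It suffices to treat a hyperplane $Z$ with $h=h(Z)>0$. Write $\iota=\iota(Z)$. By (2),
$$\theta\ge h\bigl(1+q(s+1-\iota)\bigr).\tag{8}$$
If $\iota\le s/6$, then $h\le\theta/(1+q+5qs/6)\le h_0$, as required.

If $s/6\le\iota\le s-1$, then (1) and (8) give $\theta\ge q^3\iota(\iota-1)(s+1-\iota)$. The right side is log-concave on this interval, so its minimum is attained at an endpoint. The endpoint values are at least
$$\frac{5(s-6)}{216}\,q^3s^2\qquad\text{and}\qquad2q^3(s-1)(s-2).$$
Both exceed $\frac43q^3s^2$, contradicting (6).

It remains to exclude $\iota>s-1$. In this case we derive incompatible bounds on $h$.

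*Upper bound.* Since $\mathcal L$ spans the space, there is a vertex $y\notin Z$. As $\pi_y\cap Z$ is a projective line, at most $(s+1)(q+1)$ lines of $Z$ meet $\pi_y$.

Call a line *far* if it is disjoint from $\pi_y$. The 4-spaces $U\supset\pi_y$ partition the far lines. Fix such a $U$, and let $R_1,\dots,R_r$ be the far lines in the solid $U\cap Z$.

This solid contains at most two planes $\pi_u$. No such $u$ is a neighbour of $y$, so each such plane meets $\pi_y$ in at most one point, and that point is not $y$. Choose a line $K$ through $y$ that avoids these planes.

The solids $\langle K,R_i\rangle$ are distinct. Otherwise one of them would meet $Z$ in a plane containing two lines. That plane would be some $\pi_u\subset U\cap Z$, and it would meet $K$.

Each $\langle K,R_i\rangle$ meets $\pi_y$ exactly in $K$, so it contains at least $q$ far lines by Lemma 3(e). A far line lies in only one solid through $K$. Hence $U$ contains at least $qr$ far lines. Summing over $U$ gives $\theta\ge q\bigl(h-(s+1)(q+1)\bigr)$, and so
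$$h\le\theta/q+(s+1)(q+1)\le0.252\,\Theta.\tag{9}$$

*Lower bound.* Let $Y$ be the set of vertices ideal in $Z$, so that $(q+1)|Y|=h\iota$. For a line $K\subseteq Z$, put $\delta_K=s+1-i_Z(K)$. By concavity,
$$\sum_{K\subseteq Z}i_Z(K)\delta_K\le h\iota(s+1-\iota)\le2(q+1)|Y|.$$
Let $p$ be the number of paths with all three vertices in $Y$. Summing over ordered pairs of distinct lines $K,K'$ through each middle vertex, we obtain
$$\begin{aligned}p&=\sum_{v\in Y}\ \sum_{K\ne K'\ni v}(s-\delta_K)(s-\delta_{K'})\\&\ge q(q+1)s^2|Y|-2qs\sum_{K\subseteq Z}i_Z(K)\delta_K\\&\ge q(q+1)s(s-4)|Y|.\end{aligned}$$
Hence $qp\ge\frac{15}{16}\Theta|Y|$.

For $x\in Y$ and a line $R\subseteq Z$, let $m(x,R)$ be the number of paths $(x,v,z)$ in $Y$ with $z\in R$ and $R\ne vz$. Then $\sum m(x,R)=qp$.

By Lemma 3(c), two distinct paths $(x,v,z)$ and $(x,v',z')$ counted by $m(x,R)$ form a labelled pentagon $(x,v,z,z',v')$. This pentagon determines both paths and $R$. Lemma 6 therefore gives
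$$\sum m(x,R)\bigl(m(x,R)-1\bigr)\le2.3\,\Theta|Y|.$$
There are $h|Y|$ pairs $(x,R)$, so the Cauchy–Schwarz inequality yields
$$h|Y|\ge\frac{(qp)^2}{qp+2.3\,\Theta|Y|}\ge\frac{(15/16)^2}{15/16+2.3}\,\Theta|Y|>0.27\,\Theta|Y|.$$
This contradicts (9). ∎

Since $\mu_q(s/6)>q^2s(s-6)/36>h_0$, we also have
$$\mu_q(c)\le h_0\quad\Longrightarrow\quad c<s/6.\tag{10}$$

## 5. Four-spaces contain few lines

**Proposition 8.** *If $q\ge4$, every 4-space contains fewer than $n_0(q)$ lines.*

*Proof.* Suppose that a 4-space $U$ has $n=h(U)\ge n_0(q)$. In particular, $n>3q^2$. Write $\iota=\iota(U)$ and $i(L)=i_U(L)$. By (1), (10) and Proposition 7, we have $\iota<s/6$. We shall find a 6-space through $U$ with more than $h_0$ lines.

Let $A$ be the set of lines meeting $U$ in exactly one point, and $D$ the set of lines disjoint from $U$. The 5-spaces $W\supset U$ partition $A$ into sets $A_W$, of sizes $e_W$. The 6-spaces $Z\supset U$ partition $D$ into sets $D_Z$.

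*Step 1: two moments of $e_W$.* By (2),
$$\sum_We_W\ge qn(s+1-\iota).\tag{11}$$
We claim that also
$$\sum_We_W^2\ge q(q-1)\,n\,(n-1-q\iota)(s-1-\iota).\tag{12}$$

Choose a line $L$ of $U$, and one of the $n-1-qi(L)$ lines $R$ of $U$ skew to $L$. Choose $w\in L$ that is not ideal in $U$ and such that $R$ is the only line in the plane $\langle w,R\rangle$. The solid $\langle L,R\rangle$ contains at most two planes $\pi_u$, so there are at least $s-1-i(L)$ choices for $w$.

Next choose one of the $q$ lines $M\ne L$ through $w$. It lies in some $A_W$. The solid $\langle M,R\rangle$ meets $U$ in $\langle w,R\rangle$. By Lemma 3(e), it contains at least $q-1$ lines $M'\ne R$ skew to $M$, and they all belong to $A_W$.

The pair $(M,M')$ determines all the choices: $w=M\cap U$, the line $L$ is the only line of $U$ through $w$, and $R$ is the only line in $\langle M,M'\rangle\cap U$. Consequently
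$$\sum_We_W^2\ge q(q-1)\sum_{L\subseteq U}\bigl(n-1-qi(L)\bigr)\bigl(s-1-i(L)\bigr).$$
The summand is a convex function of $i(L)$, so (12) follows.

*Step 2: points on the lines of $A$.* Let $Q$ be the set of vertices outside $U$ that lie on exactly one member of $A$.

If a vertex $v\notin U$ lies on two members of $A$, then $\pi_v\subseteq W=\langle U,v\rangle$, so $v$ lies on $q+1$ members of $A_W$. Since $e_W\le h_0$, Lemma 4 and (10) show that the members of a non-empty $A_W$ contain on average fewer than $s/6$ such vertices. Each member has $s$ points outside $U$, so
$$|Q\cap W|\ge\tfrac56\,s\,e_W.\tag{13}$$
Every $v\in Q$ lies on exactly $q$ members of $D$. They all belong to the same $D_Z$, where $Z=\langle U,\pi_v\rangle$. In particular, $D\ne\emptyset$.

*Step 3: averaging over 6-spaces.* Let $T\in D$ and $Z=\langle U,T\rangle$. This is a proper subspace, because $d\ge7$. Distinct points $v\in T$ give distinct 5-spaces $\langle U,v\rangle\subset Z$. So Proposition 7 gives
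$$h_0\ge n+\sum_{v\in T\cap Q}e_{\langle U,v\rangle}+|D_Z|.\tag{14}$$
We average this over $T\in D$. Put
$$b=\frac{5q^2(q-1)s}{6\theta}\,n\,(s-1-\iota).$$
By (6),
$$b\ge0.83\,\frac{q-1}{q+1}\Bigl(1-\frac{1+\iota}s\Bigr)n.\tag{15}$$
As $\iota<s/6$, this gives $b\ge0.4n>q$.

By (12), (13) and $|D|\le\theta$, the middle term of (14) has mean
$$\frac q{|D|}\sum_W|Q\cap W|\,e_W\ge b(n-1-q\iota).$$

The mean of $|T\cap Q|$ is $c=q|Q|/|D|$. By (11) and (13), $(q-1)c\ge b$. Apply Lemma 4 with $j=q-1$ to each non-empty $D_Z$ and the points of $Q$ on its members. By convexity, the last term of (14) has mean at least
$$\mu_{q-1}(c)\ge\mu_{q-1}\Bigl(\frac b{q-1}\Bigr)=1+b(b-q+2).$$
Altogether,
$$h_0>n+b\,(n+1-q-q\iota+b).\tag{16}$$

*Step 4: the contradiction.* For $\iota\ge1$ we have $\mu_q(\iota)\ge(q(\iota-1)+1)^2$. So (1) gives
$$q\iota\le\sqrt n+q-1,\tag{17}$$
and this is trivially true for $\iota<1$. Since $n>3q^2$, we have $\sqrt n\le n/7$ and $2(q-1)\le n/8$. Hence (16) implies
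$$h_0>n+b\,(0.73\,n+b).\tag{18}$$

Using $b\ge0.4n$, we first get $0.45n^2<h_0\le0.375q^6$. Thus $n<q^3$, and (17) gives $\iota\le1+\sqrt q$. It follows that $(1+\iota)/s\le1/16$, so (15) improves to
$$b\ge0.778\,\frac{q-1}{q+1}\,n.$$

If $q=4$, then $n\ge52$ and $b\ge0.466n$. Now (18) gives
$$1536=h_0>52+0.557\cdot52^2>1558,$$
a contradiction.

If $q\ge5$, then $b\ge0.518n$. Now (18) gives $h_0>0.646n^2$, and hence
$$n^2<1.86\,q^4(q+1).\tag{19}$$
For $q=5$ this says $n^2<6975$, whereas $n\ge87$. For $q\ge7$, polynomial division gives
$$\frac{n_0(q)}{q^2}>\frac{3q+13}9+\frac{40}{27q}.$$
Therefore
$$\frac{n^2}{q^4}>\frac{(3q+13)^2+80}{81}>1.86\,(q+1).$$
The last inequality holds at $q=7$, and the difference between its sides increases for $q\ge7$. This contradicts (19). ∎

## 6. Proofs of the theorems

*Proof of Theorem 2.* By Lemma 3(c) and Proposition 5, there are no triangles, quadrangles or pentagons. So the incidence graph has girth at least $12$.

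From any vertex, the numbers of lines at distances $1$, $3$ and $5$ are therefore $q+1$, $(q+1)sq$ and $(q+1)s^2q^2$. Their sum is $\theta$. By (To), every line is within distance $5$ of every vertex, so the incidence graph has diameter at most $6$.

The graph is finite and has minimum degree at least $3$, so it contains a cycle. A shortest cycle is isometric, so the girth is exactly $12$ and the diameter exactly $6$. Thus the vertices and lines form a thick generalised hexagon of order $(q^3,q)$.

This hexagon spans $\mathrm{PG}(d,q^3)$, is fully embedded by construction, and is flatly embedded by Lemma 3(a). By Theorem A, $d=7$ and it is a naturally embedded $\mathsf T(q^3,q)$. ∎

*Proof of Theorem 1.* The natural embedding satisfies (Pt), (Sd) and (To) by [2, Theorem 2]. Conversely, if these three conditions hold and $q\ge4$, then Proposition 8 supplies the remaining hypothesis of Theorem 2. ∎
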